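\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{neu}{}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Cor}[neu]{Corollary}
\newtheorem{Prop}[neu]{Proposition}
\newtheorem{Lemma}[neu]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[neu]{Remark}
\newtheorem{Def}[neu]{Definition}
\newtheorem{Conv}[neu]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\pf}{\longrightarrow}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lp}{\mathscr{L}}
\newcommand{\Ho}{\mathrm{H}}

\numberwithin{equation}{section}

\begin{document}

\title[Polygons and global Hamiltonian perturbations]{Polygons, sphere bundles, and global Hamiltonian perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Leaf-wise intersections, global Hamiltonian perturbations, discrete action functional, linking}
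\subjclass[2020]{37J12, 37J51, 58E05}

\begin{abstract}
Albers and Frauenfelder proved that a compactly supported Hamiltonian perturbation of a fiber-wise star-shaped hypersurface in $T^*B$ has leaf-wise intersections with arbitrarily large positive and negative time shifts, provided the free loop space of $B$ has infinite dimensional homology. They used spectral invariants in Rabinowitz Floer homology. We give a short proof without Floer theory. The action is replaced by a Riemann sum on a sphere bundle over a manifold of polygons. A cup product with a Thom class yields critical points of this sum, and these converge to leaf-wise intersections.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\om)$ be a symplectic manifold. A smooth function $F:M\pf\R$ determines a vector field $X_F$ by $\om(X_F,\cdot)=dF$, whose flow $\phi_F^t$ leaves the level set $S=F^{-1}(0)$ invariant. Suppose that the system is perturbed during one unit of time by a Hamiltonian $H:M\times[0,1]\pf\R$. A point $x\in S$ is a \emph{leaf-wise intersection} if the perturbation returns it to its own unperturbed orbit, that is, if
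\begin{equation}\label{eqn:LI}
\phi_F^\eta(x)=\phi_H^1(x)
\end{equation}
for some $\eta\in\R$. The number $\eta$ is called a \emph{time shift}.

The existence problem for such points goes back to Moser \cite{Mos}; see \cite{EH,Hof,AF1} for later work and \cite{AF2} for its history. The purpose of this article is to give an elementary proof of the following theorem, which is the main result of \cite{AF3}. Homology is taken with coefficients in an arbitrary field, fixed throughout.

\begin{Theorem}[Albers--Frauenfelder]\label{thm:main}
Suppose that the free loop space $\Lp_B=C^\infty(S^1,B)$ of a closed manifold $B$ satisfies $\dim\Ho_*(\Lp_B)=\infty$. On $M=T^*B$ let $F$ be a smooth function whose zero set $S$ is regular and fiber-wise star-shaped, and let $H:M\times[0,1]\pf\R$ be smooth and compactly supported. Then for every $T>0$ equation \eqref{eqn:LI} has a solution $(x,\eta)\in S\times\R$ with $\eta>T$ and a solution with $\eta<-T$.
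\end{Theorem}

\begin{Rmk}
As in \cite{AF3}, fiber-wise star-shaped means that each ray $\{(q,rp)\mid r>0\}$, $p\neq0$, meets $S$ exactly once, and transversely. There is no non-degeneracy assumption, and $B$ need not be orientable. The proof in \cite{AF3} uses $\Z/2$-coefficients.
\end{Rmk}

A point on a non-closed orbit has at most one time shift. Hence, as observed in \cite{AF3}, the theorem has the following consequence.

\begin{Cor}
In the situation of Theorem \ref{thm:main} the set of leaf-wise intersections is infinite or contains a point of a closed orbit of $\phi_F^t$.
\end{Cor}

The proof in \cite{AF3} combines the construction of Rabinowitz Floer homology, its computation for cotangent bundles \cite{CFO,AS}, and a local Lipschitz estimate for spectral invariants. Kang \cite{Kan} showed that filtered Rabinowitz Floer homology can replace spectral invariants in producing infinitely many critical points in degenerate situations. For generic data Macarini, Merry, and Paternain \cite{MMP} obtained growth rates, again by Floer theory. We know of no earlier proof of Theorem \ref{thm:main} that avoids Floer homology.

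We work with the Riemann sum of the action for polygons with $2N$ vertices. The energy constraint is imposed in the mean, and in such a way that it cuts out a bundle of spheres over the manifold of polygons. Compactness of the fibers takes the place of a Palais--Smale condition, and a linking argument gives a critical value in an interval $[a,b]$. Here $a$ is as large as we please and $b$ does not depend on $N$. The critical points solve Euler's scheme for Hamilton's equations, and converge to solutions of \eqref{eqn:LI} as $N\to\infty$. Beyond calculus and basic singular homology, the proof needs only the Thom class and the Leray--Hirsch theorem, both recalled in Appendix \ref{app}.

Several ingredients are borrowed. The mean value constraint is due to Rabinowitz \cite{Rab}; the restriction of the action to it has recently been studied in \cite{Fra,Kon}. Letting $F$ and $H$ act in disjoint time intervals, so that the Lagrange multiplier becomes the time shift, is the idea of \cite{AF1}, and Lemma \ref{lem:multiplier} below is a discrete form of the period-action inequality used there. Finite dimensional reductions of the action by broken trajectories go back to Chaperon \cite{Cha}. On cotangent bundles they were developed by Gol\'e \cite{Gol}, Viterbo \cite{Vit}, and Kragh \cite{Kra}, and the last two authors detect loop space homology through Thom spaces over broken geodesics. Linking arguments on cotangent bundles originate with Hofer and Viterbo \cite{HV}. Our contribution is the sphere bundle of Definition \ref{def:discrete}, together with the observation that a plain Riemann sum on it suffices, with no need for an exact generating function.

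\section{A discrete variational approach to leaf-wise intersections}\label{sec:setup}

\begin{Conv}
Until Section \ref{sec:proof} we assume that $B$ is connected. Its dimension is positive since $\dim\Ho_*(\Lp_B)=\infty$. We embed $B$ into some $\R^d$, write $P_q$ for the orthogonal projection onto $T_qB$, and use the induced metric to identify
\[
M=\{(q,p)\in B\times\R^d\mid p\in T_qB\}\subset\R^{2d}\;.
\]
The symplectic form is then the restriction of the constant form
\[
\om\big((\hat q,\hat p),(\hat q',\hat p')\big)=\langle\hat q,\hat p'\rangle-\langle\hat p,\hat q'\rangle\;.
\]
The opposite sign convention amounts to replacing $(F,H)$ by $(-F,-H)$ and does not affect the theorem. The gradient of a function on $M$ along the fiber $T_qB$ is denoted by $\p_p$.
\end{Conv}

We fix $\delta>0$ so small that the open $2\delta$-neighborhood $U\subset\R^d$ of $B$ deformation retracts onto $B$, and that
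\begin{equation}\label{eqn:chord}
|q'-q|\leq2|P_q(q'-q)|\qquad\text{for all }q,q'\in B\text{ with }|q'-q|<\delta\;.
\end{equation}

Since $S$ is star-shaped, $S=h^{-1}(1)$ for a function $h$ which is positively homogeneous of degree one in $p$, and smooth and positive off the zero section. We choose a smooth non-decreasing function $\theta:\R\pf[0,1]$ with $\theta(r)=0$ for $r\leq\frac14$ and $\theta(r)=1$ for $r\geq\frac12$, and set
\[
K:=h\,\theta(h)\;.
\]
Then $K$ is smooth on $M$, agrees with $h$ outside a compact set, and has $S=K^{-1}(1)$ as a regular level. Moreover, $\langle p,\p_pK\rangle=K+h^2\theta'(h)$. Hence there is a constant $c>0$ with
\begin{equation}\label{eqn:K}
0\leq K\leq c|p|,\qquad |p|\leq c(K+1),\qquad K\leq\langle p,\p_pK\rangle\leq K+c\;.
\end{equation}
We work with $K$ instead of $F$ until Section \ref{sec:proof}. The size of the perturbation is measured by
\[
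\kappa:=\max_{M\times[0,1]}\big(|H|+|\langle p,\p_pH\rangle|\big)\;.
\]

Our loops will be parametrized by $\R/2\Z$. They are to follow $K$ during $[0,1]$ and $H$ during $[1,2]$. For a positive integer $N$ we sample them at the times $i/N$, where $i$ is read modulo $2N$, and put
\[
(w_i,H_i):=
\begin{cases}
(1,\;0)&\text{for }0\leq i<N\;,\\
\big(\tfrac1N,\;H(\cdot,\tfrac iN-1)\big)&\text{for }N\leq i<2N\;.
\end{cases}
\]

\begin{Def}\label{def:discrete}
The manifold of \emph{polygons} is
\[
Q_N:=\{q=(q_i)\in B^{2N}\mid |q_{i+1}-q_i|<\delta\text{ for all }i\}\;.
\]
Let $V_N\pf Q_N$ be the vector bundle with fiber $\bigoplus_iT_{q_i}B$. Its points are sequences $x=(x_i)$ with $x_i=(q_i,p_i)\in M$. We set
\[
\K_N(x):=\frac1N\sum_iw_iK(x_i),\qquad Y_N:=\{(x,u)\in V_N\times\R\mid\K_N(x)+u^2=1\}\;,
\]
and write $\pi:Y_N\pf Q_N$ for the projection. The \emph{discrete action functional} is
\[
\A_N:Y_N\pf\R,\qquad\A_N(x,u):=\sum_i\langle p_i,q_{i+1}-q_i\rangle-\frac1N\sum_iH_i(x_i)\;.
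\]
\end{Def}

\begin{Rmk}
The small weights $w_i=\frac1N$ make the fibers of $Y_N$ compact and disappear in the limit. The variable $u$ provides $Y_N$ with a global section and vanishes at all critical points of interest.
\end{Rmk}

\begin{Lemma}\label{lem:bundle}
The set $Y_N$ is a regular level set. Radial projection identifies it with the unit sphere bundle of $V_N\oplus\R$, and this vector bundle is orientable.
\end{Lemma}

\begin{proof}
Along each ray in a fiber of $V_N\oplus\R$ the function $\K_N+u^2$ starts at $0$. By \eqref{eqn:K} it tends to infinity and has positive derivative wherever it is positive. So the ray meets $Y_N$ exactly once, and transversely.

The maps $q\mapsto q_i$ from $Q_N$ to $B$ are all homotopic: slide along the sides of the polygon and retract $U$ onto $B$. Thus $V_N$ is a sum of an even number of isomorphic bundles, and is therefore orientable.
\end{proof}

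A point $(x,u)\in Y_N$ is critical if and only if $d\A_N=\eta\,d(\K_N+u^2)$ holds there for some $\eta\in\R$. We abbreviate $L_i:=H_i+\eta w_iK$. Varying $u$ gives $\eta u=0$, and varying $x_i$ gives
\begin{equation}\label{eqn:euler}
\om\big((q_{i+1}-q_i,\;p_i-p_{i-1}),\,\xi\big)=\frac1N\,dL_i(x_i)[\xi]\qquad\text{for all }\xi\in T_{x_i}M\;.
\end{equation}
This is a form of the symplectic Euler scheme. We call $(x,u)$ \emph{fiber-wise critical} if it is a critical point of the restriction of $\A_N$ to a fiber of $\pi$. This means that for some $\eta\in\R$
\begin{equation}\label{eqn:fiberwise}
\eta u=0\qquad\text{and}\qquad P_{q_i}(q_{i+1}-q_i)=\frac1N\,\p_pL_i(x_i)\quad\text{for all }i\;.
\end{equation}
A critical point is fiber-wise critical, with the same $\eta$.

\section{Convergence of critical points}\label{sec:convergence}

In this section we fix numbers $\kappa<a<b$. The letter $C$ denotes constants which may depend on $a$, $b$, and the data chosen above, but not on $N$.

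\begin{Lemma}\label{lem:multiplier}
At every fiber-wise critical point with $a\leq\A_N\leq b$ we have
\[
u=0,\qquad\frac{a-\kappa}{1+2c}\leq\eta\leq b+\kappa,\qquad|q_{i+1}-q_i|\leq\frac CN\quad\text{for all }i\;.
\]
\end{Lemma}

\begin{proof}
Taking the inner product of \eqref{eqn:fiberwise} with $p_i$ and summing over $i$ gives
\[
\A_N=\eta R+\frac1N\sum_i\big(\langle p_i,\p_pH_i(x_i)\rangle-H_i(x_i)\big),\qquad R:=\frac1N\sum_iw_i\langle p_i,\p_pK(x_i)\rangle\geq0\;.
\]
Since $H_i=0$ for $0\leq i<N$, it follows that $0<a-\kappa\leq\eta R\leq b+\kappa$. In particular $\eta>0$, so $u=0$ and $\K_N(x)=1$. Now \eqref{eqn:K} gives $1\leq R\leq1+2c$, which proves the bounds on $\eta$. Finally, $\p_pH$ is bounded, and so is $\p_pK$ by homogeneity. The last estimate therefore follows from \eqref{eqn:fiberwise} and \eqref{eqn:chord}.
\end{proof}

\begin{Prop}\label{prop:limit}
Suppose that $\A_N$ has a critical value in $[a,b]$ for all large $N$. Then there are $y\in S$ and $\eta\geq\frac{a-\kappa}{1+2c}$ with $\phi_H^1(\phi_K^\eta(y))=y$.
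\end{Prop}

\begin{proof}
For each large $N$ we pick a critical point with action in $[a,b]$. Lemma \ref{lem:multiplier} applies to it. We first bound the momenta.

\medskip
\noindent\underline{Claim}: For large $N$ we have $|p_i|\leq C$ and $|p_i-p_{i-1}|\leq C/N$ for all $i$.

\medskip
Set $r_i:=1+|p_i|$. Given a unit vector $\hat q\in T_{q_i}B$, choose a curve $q(s)$ in $B$ through $q_i$ with velocity $\hat q$. Let $\xi=(\hat q,\hat p)\in T_{x_i}M$ be the velocity of $s\mapsto(q(s),P_{q(s)}p_i)$ at $s=0$. Then $|\hat p|\leq Cr_i$. Moreover $|dL_i(x_i)[\xi]|\leq Cr_i$, because $\eta$ is bounded, $H$ has compact support, and $dK[\xi]$ is homogeneous of degree one in $p_i$ outside a compact set. Inserting $\xi$ into \eqref{eqn:euler} we find
\[
|\langle p_i-p_{i-1},\hat q\rangle|\leq|\hat p|\,|q_{i+1}-q_i|+\frac1N|dL_i(x_i)[\xi]|\leq\frac CNr_i\;.
\]
This bounds the component of $p_i-p_{i-1}$ tangent to $B$ at $q_i$. The normal component equals $(P_{q_i}-P_{q_{i-1}})p_{i-1}$ and has length at most $\frac CNr_{i-1}$. Together,
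\begin{equation}\label{eqn:gronwall}
|p_i-p_{i-1}|\leq\frac CN(r_i+r_{i-1})\;.
\end{equation}
With this $C$ and $N\geq2C$ we obtain $r_i\leq(1+4C/N)\,r_{i-1}$. Since $\K_N(x)=1$, there is an index $0\leq j<N$ with $K(x_j)\leq1$, and then $r_j\leq1+2c$ by \eqref{eqn:K}. Going once around the polygon from $j$ gives $r_i\leq e^{8C}(1+2c)$ for all $i$. In view of \eqref{eqn:gronwall} the Claim follows.

\medskip
Let $v_N:\R/2\Z\pf\R^{2d}$ be the piecewise linear loop with $v_N(i/N)=(q_i,p_{i-1})$, and let $\bar v_N(t):=x_{\lfloor Nt\rfloor}\in M$. The loops $v_N$ are uniformly bounded and uniformly Lipschitz, and $|v_N-\bar v_N|\leq C/N$. By the theorem of Arzel\`a--Ascoli we may pass to a subsequence along which $v_N$ and $\bar v_N$ converge uniformly to a Lipschitz loop $v$ in $M$. The derivatives $\dot v_N$, being uniformly bounded, then converge weakly in $L^2$ to $\dot v$. We may also assume that the multipliers converge to some $\eta\geq\frac{a-\kappa}{1+2c}$.

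For every smooth vector field $\xi$ on $M$ equation \eqref{eqn:euler} reads
\[
\om\big(\dot v_N(t),\xi(\bar v_N(t))\big)=dL_{\lfloor Nt\rfloor}(\bar v_N(t))\big[\xi(\bar v_N(t))\big]\qquad\text{for almost all }t\;.
\]
The left hand side converges weakly in $L^2$ and the right hand side uniformly. In the limit we get $\om(\dot v,\xi(v))=dG_t(v)[\xi(v)]$ almost everywhere, where
\[
G_t:=\eta K\quad\text{for }0\leq t<1,\qquad G_t:=H(\cdot,t-1)\quad\text{for }1\leq t<2\;.
\]
The vector $\dot v(t)$ is tangent to $M$ whenever it exists, and finitely many vector fields span $TM$. Hence $\dot v=X_{G_t}(v)$ almost everywhere. As $v$ is Lipschitz, it is a classical solution on $[0,1]$ and on $[1,2]$. With $y:=v(0)$ this says that $v(1)=\phi_K^\eta(y)$ and $y=v(2)=\phi_H^1(v(1))$. Finally, $K$ is constant along $v|_{[0,1]}$, so
\[
1=\lim\K_N(x)=\int_0^1K(v(t))\,dt=K(y)\;.
\]
Thus $y\in S$.
\end{proof}

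\section{Critical points of large action}\label{sec:minimax}

The manifold $Q_N$ is not compact. This does no harm, because near its ends the action can be decreased inside the fibers.

\begin{Lemma}\label{lem:deformation}
Given $\kappa<a<b$, the following holds for all large $N$. If $\A_N$ has no critical value in $[a,b]$, then every continuous map from a compact space into $\{\A_N\leq b\}$ is homotopic in $Y_N$ to a map into $\{\A_N<a\}$.
\end{Lemma}

\begin{proof}
Choose a Riemannian metric on $Y_N$, and let $\nabla$ be the gradient and $\nabla'$ the gradient along the fibers. Choose a smooth compactly supported function $\chi:Q_N\pf[0,1]$ which equals $1$ on the compact set of polygons whose sides all have length at most $\delta/2$. The vector field
\[
\nu:=-\nabla'\A_N-(\chi\circ\pi)\nabla\A_N\qquad\text{satisfies}\qquad d\A_N[\nu]=-|\nabla'\A_N|^2-(\chi\circ\pi)|\nabla\A_N|^2\leq0\;.
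\]
For large $N$, Lemma \ref{lem:multiplier} shows that $\chi\circ\pi=1$ at all fiber-wise critical points with action in $[a,b]$. Hence $d\A_N[\nu]<0$ on $\A_N^{-1}([a,b])$.

The given map takes values in $\pi^{-1}(D)$ for some compact $D\subset Q_N$ containing the support of $\chi$. Outside $\pi^{-1}(D)$ the field $\nu$ is tangent to the compact fibers, so the compact set $\pi^{-1}(D)$ is invariant under the flow of $\nu$. On $\pi^{-1}(D)\cap\A_N^{-1}([a,b])$ we have $d\A_N[\nu]\leq-\varepsilon$ for some $\varepsilon>0$. Flowing for a time larger than $(b-a)/\varepsilon$ gives the homotopy.
\end{proof}

Next we bring in the topology of the loop space. Let $\Lambda:=C^0(\R/2\Z,U)$, an open subset of the Banach space $C^0(\R/2\Z,\R^d)$. Rescaling time by $t\mapsto t/2$ gives a map $\Lp_B\pf\Lambda$. It induces an isomorphism in homology, since compact families of loops in $U$ can be mollified and retracted onto $B$. For $q\in Q_N$ let $\iota_N(q)\in\Lambda$ be the piecewise linear loop passing through $q_i$ at time $i/N$. Its energy is
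\[
E(q):=\int_0^2\Big|\frac{d}{dt}\iota_N(q)\Big|^2dt=N\sum_i|q_{i+1}-q_i|^2\;.
\]

\begin{Lemma}\label{lem:loops}
For every $E_0>0$ there are an open set $W\subset\Lambda$, a class $\beta\in\Ho^*(\Lambda)$, a continuous map $z:Z\pf\Lambda$ from a finite CW complex, and a number $\ell>0$ such that:
\begin{enumerate}
\item $\iota_N(q)\in W$ for all $N$ and all $q\in Q_N$ with $E(q)\leq E_0$;
\item $\beta|_W=0$ and $z^*\beta\neq0$;
\item every loop in $z(Z)$ lies in $B$, is $\ell$-Lipschitz, and is constant on $[1,2]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The loops $\gamma=\iota_N(q)$ in (1) stay within distance $\delta$ of $B$ and satisfy $|\gamma(t)-\gamma(t')|^2\leq E_0|t-t'|$. By Arzel\`a--Ascoli they lie in a compact subset of $\Lambda$. We cover this subset by finitely many open balls contained in $\Lambda$ and let $W$ be their union.

A finite union of open convex sets has finite dimensional homology, by the Mayer--Vietoris sequence and induction on the number of sets. Since $\dim\Ho_*(\Lambda)=\infty$, there is in some degree $k$ a class $\alpha\in\Ho_k(\Lambda)$ outside the image of $\Ho_k(W)$. As the coefficients form a field, there is $\beta\in\Ho^k(\Lambda)$ with $\beta|_W=0$ and $\beta(\alpha)\neq0$.

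The class $\alpha$ is represented by a singular cycle in $\Lp_B$, so it lies in the image of the homology of a finite CW complex $Z$ under a continuous map $Z\pf\Lp_B$. By compactness these smooth loops have a common Lipschitz constant $\ell$. We define $z$ by precomposing them with the map $\R/2\Z\pf S^1=\R/\Z$ given by $t\mapsto\min\{t,1\}$ for $0\leq t\leq2$. This map is homotopic to $t\mapsto t/2$, so $z^*\beta\neq0$.
\end{proof}

\begin{Prop}\label{prop:minimax}
For every $a>\kappa$ there exists $b>a$ such that $\A_N$ has a critical value in $[a,b]$ for all large $N$.
\end{Prop}

\begin{proof}
We construct a section of $Y_N$ on which the action is bounded from below, and a family of fibers on which it is bounded from above. Then we show that the two are linked.

\medskip
\noindent\underline{The section.} For $q\in Q_N$ define $x_i=(q_i,p_i)$ by
\[
p_i:=\frac{N}{2c\sqrt{1+E(q)}}\,P_{q_i}(q_{i+1}-q_i)\;.
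\]
By \eqref{eqn:K} and the Cauchy--Schwarz inequality,
\[
\K_N(x)\leq\frac cN\sum_i|p_i|\leq\frac{\sum_i|q_{i+1}-q_i|}{2\sqrt{1+E(q)}}\leq\frac{\sqrt{2E(q)}}{2\sqrt{1+E(q)}}<1\;.
\]
So $s(q):=\big(x,\sqrt{1-\K_N(x)}\,\big)$ defines a section of $Y_N$. From \eqref{eqn:chord} we get
\[
\A_N(s(q))\geq\frac{E(q)}{8c\sqrt{1+E(q)}}-\kappa\;.
\]
Hence there is $E_0>0$, independent of $N$, such that $\A_N(s(q))\geq a$ whenever $E(q)>E_0$. Let $W,\beta,z,\ell$ be given by Lemma \ref{lem:loops} for this $E_0$, and put $O:=\iota_N^{-1}(W)$. Then $\iota_N^*\beta$ vanishes on the open set $O$. Every $q\notin O$ has $E(q)>E_0$, and therefore
\begin{equation}\label{eqn:lower}
\{\A_N<a\}\subset Y_N\setminus s(Q_N\setminus O)\;.
\end{equation}

\medskip
\noindent\underline{The family of fibers.} Let $N>\ell/\delta$. Sampling the loops of the family $z$ at the times $i/N$ defines a map $z_N:Z\pf Q_N$. During the time interval $[\frac iN,\frac{i+1}N]$ such a loop and its polygon both stay in the $\delta$-ball around $q_i$. So linear interpolation is a homotopy in $\Lambda$ from $\iota_N\circ z_N$ to $z$, and
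\[
z_N^*(\iota_N^*\beta)=z^*\beta\neq0\;.
\]
A polygon $q\in z_N(Z)$ has sides of length at most $\ell/N$, and $q_{i+1}=q_i$ for $N\leq i<2N$. On the whole fiber of $Y_N$ over $q$ we therefore have, by \eqref{eqn:K},
\begin{equation}\label{eqn:upper}
\A_N\leq\frac\ell N\sum_{i=0}^{N-1}|p_i|+\kappa\leq c\ell\,(\K_N+1)+\kappa\leq2c\ell+a=:b\;.
\end{equation}
The number $b$ does not depend on $N$.

\medskip
\noindent\underline{Linking.} The pull-back bundle $z_N^*Y_N$ is compact, and by \eqref{eqn:upper} the natural map $z_N^*Y_N\pf Y_N$ takes values in $\{\A_N\leq b\}$. Suppose that $N$ is large and that $\A_N$ has no critical value in $[a,b]$. By Lemma \ref{lem:deformation} and \eqref{eqn:lower} this map is then homotopic to a map into $Y_N\setminus s(Q_N\setminus O)$. This contradicts Lemma \ref{lem:linking}, which applies by Lemma \ref{lem:bundle} with $g=z_N$ and $\sigma=\iota_N^*\beta$.
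\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

One of the finitely many components of $B$ has a loop space with infinite dimensional homology, so we may assume that $B$ is connected. Since $a$ can be taken arbitrarily large, Propositions \ref{prop:minimax} and \ref{prop:limit} provide solutions $(y,\eta)\in S\times\R$ of
\[
\phi_H^1(\phi_K^\eta(y))=y
\]
with arbitrarily large $\eta>0$. The point $x:=\phi_K^\eta(y)\in S$ then satisfies $\phi_K^{-\eta}(x)=\phi_H^1(x)$. To reverse the sign we pass to the inverse perturbation, as in \cite{MMP}. The Hamiltonian $-H(\cdot,1-t)$ generates $(\phi_H^1)^{-1}$, so the same two propositions give solutions $(y,\eta)\in S\times\R$ of $\phi_K^\eta(y)=\phi_H^1(y)$ with arbitrarily large $\eta>0$. This proves the theorem with the flow of $K$ in place of the flow of $F$.

It remains to change the time parameter. As $S$ is a regular level of both functions, $X_F=\mu X_K$ along $S$ for a nowhere vanishing function $\mu:S\pf\R$. The sign of $\mu$ is constant, because $F$ has no zero in the connected region $\{h<1\}$ bounded by $S$. For $x\in S$ we have
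\[
\phi_K^\eta(x)=\phi_F^{\eta'}(x),\qquad\eta':=\int_0^\eta\frac{dt}{\mu(\phi_K^t(x))}\;.
\]
Here $|\eta'|\geq|\eta|/\max_S|\mu|$, and $\eta'$ has the sign of $\mu\eta$. So the time shifts with respect to $F$ are also unbounded in both directions.\qed

\appendix
\section{A linking lemma}\label{app}

We use two classical facts, see \cite[Section 4.D]{Hat}. Let $m\geq1$.

\begin{itemize}
\item (Thom class.) For an orientable vector bundle $V$ of rank $m$ over a manifold, with zero section $V_0$, there is a class in $\Ho^m(V,V\setminus V_0)$ which restricts to a generator of $\Ho^m(\R^m,\R^m\setminus\{0\})$ on each fiber.
\item (Leray--Hirsch.) Let $\pi:Y\pf Z$ be a bundle with fiber $S^m$, and suppose that $\tau\in\Ho^m(Y)$ restricts to a generator on each fiber. Then $\Ho^*(Y)$ is a free $\Ho^*(Z)$-module with basis $1,\tau$. In particular, $\sigma\mapsto\pi^*\sigma\cup\tau$ is injective.
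\end{itemize}

The proof of the next lemma is the usual cup product argument of Lusternik--Schnirelmann theory.

\begin{Lemma}\label{lem:linking}
Let $\pi:Y\pf Q$ be the unit sphere bundle of an orientable vector bundle of rank $m+1\geq2$ over a manifold, and let $s$ be a section of $Y$. Let $O\subset Q$ be open and let $g:Z\pf Q$ be a continuous map from a finite CW complex. Suppose that some $\sigma\in\Ho^*(Q)$ satisfies $\sigma|_O=0$ and $g^*\sigma\neq0$. Then the natural map $\hat g:g^*Y\pf Y$ is not homotopic to a map into $Y\setminus s(Q\setminus O)$.
\end{Lemma}

\begin{proof}
Stereographic projection from $-s$ identifies a neighborhood of $s(Q)$ in $Y$ with the orientable vector bundle $s^\perp$ of rank $m$, and takes $s$ to the zero section. By excision the Thom class of $s^\perp$ defines a class in $\Ho^m(Y,Y\setminus s(Q))$. Its image $\tau\in\Ho^m(Y)$ restricts to a generator on each fiber.

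The class $\pi^*\sigma$ vanishes on the open set $\pi^{-1}(O)$, and $\tau$ vanishes on the open set $Y\setminus s(Q)$. Hence $\pi^*\sigma\cup\tau$ vanishes on their union, which is $Y\setminus s(Q\setminus O)$. On the other hand, if $\pi':g^*Y\pf Z$ denotes the projection, then
\[
\hat g^*(\pi^*\sigma\cup\tau)=\pi'^*(g^*\sigma)\cup\hat g^*\tau\neq0
\]
by the Leray--Hirsch theorem. So $\hat g$ cannot be deformed into that union.
\end{proof}

\end{document}
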